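\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Run}{\operatorname{Run}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Rc}{\mathcal R}
\newcommand{\diff}{\,\mathrm d}

\title{On the existence of consistent estimators for the extreme value index
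and the extremal index of a stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One trajectory of an ergodic time series determines the law of the series. We
ask whether its extreme value index and its extremal index can be estimated
consistently, and show that they cannot. No estimator of either parameter is
consistent for all $\beta$-mixing sequences, even if the marginal tail is
exactly Fr\'echet. More precisely, consistent estimators exist on the class
defined by a family of mixing rates if and only if a single null sequence
dominates that family. If the marginal law is known, the extremal index can be
estimated under Leadbetter's condition $D(u_n)$, but not for all ergodic
sequences, and not even for all causal functions of independent innovations.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

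Risk assessment from serially dependent data rests on two parameters. The
extreme value index $\gamma$ describes the shape of the marginal tail. The
extremal index $\theta$ of \citet{Lea83} describes how far clustering lowers
the maximum of a long stretch of observations. Together they determine how the
level of a rare flood or loss grows with the time horizon.

For independent data, the estimators of \citet{Hil75} and \citet{Pic75} are
consistent on their whole domains of attraction, with any intermediate number
of order statistics \citep{HaaFer06}. Extensions to time series are due to
\citet{Hsi91}, \citet{ResSta95} and \citet{Dre00}, among others; see
\citet{KulSou20} for an overview. Estimators of $\theta$ are studied in
\citet{Hsi93}, \citet{FerSeg03}, \citet{Nor15}, \citet{BerBuc18} and
\citet{BucJen20}. The consistency theorems in this literature assume a model,
or they tie a tuning parameter to the unknown serial dependence. They leave
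open whether one procedure, perhaps with data-driven tuning, is consistent
whenever the series is ergodic and the parameter exists. The present paper
answers this question.

Some notation is needed. Throughout, $(X_t)_{t\in\Z}$ is a strictly stationary
real-valued sequence with continuous marginal distribution function $F$, and
$M_n=\max(X_1,\dots,X_n)$. Let $F^\leftarrow$ be the left-continuous inverse of
$F$ and put $U(s)=F^\leftarrow(1-1/s)$. The sequence has \emph{extreme value
index} $\gamma\in\R$ if, for some positive function $a$ and all $x>0$,
\begin{equation}\label{eq:evi}
\lim_{s\to\infty}\frac{U(sx)-U(s)}{a(s)}=h_\gamma(x):=\int_1^x v^{\gamma-1}\diff v .
\end{equation}
It has \emph{extremal index} $\theta\in(0,1]$ if, for all $\tau>0$ and with
$u_n(\tau)=F^\leftarrow(1-\tau/n)$,
\begin{equation}\label{eq:ei}
\lim_{n\to\infty}\Prob\{M_n\le u_n(\tau)\}=e^{-\theta\tau}.
\end{equation}
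Equivalently, $Z_n=n\{1-F(M_n)\}$ converges weakly to the exponential law with
rate $\theta$.

Questions of universal consistency are classical outside of extreme value
theory. Entropy can be estimated for all ergodic finite-valued processes, and
it is essentially the only isomorphism invariant with this property
\citep{OrnWei07}. A marginal density cannot be estimated for all ergodic
processes \citep{AdaNob98}; see \citet{Nob06} for related testing problems. We
know of no earlier statement or answer of the corresponding question for
$\gamma$ or $\theta$. Our negative results follow the diagonal scheme familiar
from that literature: a process is built in stages, and at each stage it
imitates a process with the wrong parameter until the estimator has been
misled.

We find two separate obstructions. First, a series may store part of its tail
mass in rare and very long runs. Such runs appear in the examples of
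\citet{DenOBr75} and \citet{Smi88}. We show that they defeat every estimator on
the class of $\beta$-mixing sequences, and we determine exactly which
information on the mixing rate removes the problem. Second, the limit in
\eqref{eq:ei} averages over trajectories. We construct a stationary sequence
whose maxima have exactly the laws of maxima of one independent sequence, but
which, with positive probability, \emph{is} an independent sequence with a
heavier tail. This prevents the estimation of $\theta$ even when $F$ is known.

The estimators used for the positive results are introduced in
Section~\ref{sec:def}, and the classes of time series in
Section~\ref{sec:prel}. Section~\ref{sec:main} states and discusses the main
results. Section~\ref{sec:ex} describes the sequences behind the first
obstruction and works out an example, and Section~\ref{sec:concl} concludes.
The proofs are collected in Appendices~\ref{app:proofs} and~\ref{app:aux}.

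\section{Definition of estimators}\label{sec:def}

Let $\hat F_n$ be the empirical distribution function of $X_1,\dots,X_n$, and
let $b=b_n$ be integers with $b\to\infty$ and $b=o(n)$. An estimator is set to
zero whenever its formula is undefined.

\subsection{The extreme value index}

With $Q_z=\hat F_n^\leftarrow(1-z/b)$, the estimator of \citet{Pic75} is
\[
\hat\gamma_n=\log_2\frac{Q_1-Q_2}{Q_2-Q_4}.
\]
We also use a crude estimator that depends on two partial maxima only,
\[
\tilde\gamma_n=\frac{\log(M_n-M_m)}{\log n},\qquad m=\lfloor n/\log n\rfloor .
\]

\subsection{The extremal index}

Put $k=\lfloor n/b\rfloor$ and let $M_{ni}=\max\{X_t:(i-1)b<t\le ib\}$ for
$i=1,\dots,k$. An exponential variable $\xi$ with rate $\theta$ satisfies
$\E e^{-\xi}=\theta/(1+\theta)$. This leads to
\begin{equation}\label{eq:mad}
\hat\theta_n=\frac{\hat S_n}{1-\hat S_n},\qquad
\hat S_n=\frac1k\sum_{i=1}^k\exp\big[-b\{1-\hat F_n(M_{ni})\}\big].
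\end{equation}
Up to the normalization of $\hat F_n$, this is the madogram-type moment
estimator of \citet{BucJen20}. It suits our purpose because its moment function
is bounded, so that no integrability condition is needed. When $F$ is known, we
write $\hat\theta_n^F$ and $S_n$ for the quantities obtained by replacing
$\hat F_n$ with $F$.

\section{Mathematical preliminaries}\label{sec:prel}

We write $\alpha(\ell)$, $\beta(\ell)$ and $\rho(\ell)$ for the coefficients of
strong mixing, absolute regularity and maximal correlation between
$\sigma(X_t:t\le0)$ and $\sigma(X_t:t\ge\ell)$, as defined in \citet{Bra05}.
Both $\beta(\ell)$ and $\rho(\ell)$ are upper bounds for $\alpha(\ell)$.

\begin{defn}\label{def:rates}
A \emph{rate} is a non-increasing sequence $r=(r(\ell))_{\ell\ge1}$ with
$1/\ell\le r(\ell)\to0$. For a non-empty family $\Rc$ of rates, let
$\mathcal A(\Rc)$ be the class of sequences with $\alpha(\ell)=O(r(\ell))$ for
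some $r\in\Rc$. Define $\mathcal B(\Rc)\subset\mathcal A(\Rc)$ in the same way,
with $\beta$ in place of $\alpha$. The family $\Rc$ is \emph{bounded} if there
is a rate $r^*$ such that $r(\ell)=O(r^*(\ell))$ for every $r\in\Rc$.
\end{defn}

The implied constants may depend on the sequence and on $r$. The lower bound
$1/\ell$ only ensures that rapidly mixing sequences belong to all classes.
Every countable family $\{r_1,r_2,\dots\}$ is bounded, by
$r^*(\ell)=1/\ell+\sum_i2^{-i}r_i(\ell)/r_i(1)$. The family of all rates is not
bounded, since $\sqrt{r^*}$ is a rate whenever $r^*$ is. For this family,
$\mathcal B(\Rc)$ consists of all $\beta$-mixing sequences.

The following condition $D(u_n)$ of \citet{Lea83} is implied by strong mixing.
Here $M_I=\max_{t\in I}X_t$.

\begin{cond}\label{cond:D}
For every $\tau>0$ there are integers $\ell_n=o(n)$ such that, with
$u=u_n(\tau)$,
\[
\Prob(M_{I\cup J}\le u)-\Prob(M_I\le u)\Prob(M_J\le u)\longrightarrow0
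\]
uniformly over $I,J\subset\{1,\dots,n\}$ with $\min J-\max I\ge\ell_n$.
\end{cond}

A \emph{causal Bernoulli shift} is a sequence
$X_t=g(\varepsilon_t,\varepsilon_{t-1},\dots)$, where $g$ is measurable and the
$\varepsilon_t$ are i.i.d.\ random elements. Every such sequence is stationary
and ergodic. The negative results concern the following small classes.
\begin{itemize}
\item $\mathcal T(\gamma)$, for $\gamma>0$: sequences with
$F(x)=\exp(-x^{-1/\gamma})$ for all sufficiently large $x$. They have extreme
value index $\gamma$.
\item $\mathcal E(\theta)$: sequences with extremal index $\theta$ such that,
for some $c>0$, $F(x)=\exp(-c/x)$ for all sufficiently large $x$.
\item $\mathcal K(F,\theta)$: causal Bernoulli shifts with the given marginal
distribution function $F$ and extremal index $\theta$.
\end{itemize}

Finally, a \emph{test} is a sequence of measurable functions
$\varphi_n:\R^n\to[0,1]$. We abbreviate $\varphi_n(X_1,\dots,X_n)$ to
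$\varphi_n(X)$. Two classes $\mathcal C_0$ and $\mathcal C_1$ are
\emph{discernible} if some test satisfies $\E\varphi_n(X)\to i$ for every
sequence in $\mathcal C_i$, $i=0,1$. No uniformity is required. If a parameter
takes two different constant values on $\mathcal C_0$ and $\mathcal C_1$, then
any estimator that converges to it in probability on both classes yields such a
test. This includes randomized estimators and all data-driven choices of tuning
parameters.

\section{Main results}\label{sec:main}

Consistency always refers to convergence in probability.

\begin{theorem}\label{thm:rates}
Let $\Rc$ be a non-empty family of rates.
\begin{itemize}
\item[(a)] If $\Rc$ is bounded, there is a sequence $(b_n)$, depending only on
$\Rc$, such that $\hat\gamma_n$ and $\hat\theta_n$ are consistent for every
sequence in $\mathcal A(\Rc)$ for which the respective index exists.
\item[(b)] If $\Rc$ is not bounded, then for all distinct $\gamma_0,\gamma_1>0$
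the classes $\mathcal B(\Rc)\cap\mathcal T(\gamma_0)$ and
$\mathcal B(\Rc)\cap\mathcal T(\gamma_1)$ are not discernible. For all distinct
$\theta_0,\theta_1\in(0,1]$, the classes
$\mathcal B(\Rc)\cap\mathcal E(\theta_0)$ and
$\mathcal B(\Rc)\cap\mathcal E(\theta_1)$ are not discernible either.
\end{itemize}
\end{theorem}

Thus boundedness of $\Rc$ is necessary and sufficient for the existence of a
consistent estimator. The criterion is the same for both parameters and for
both kinds of mixing. Taking all rates gives the answer to the question of the
introduction.

\begin{cor}\label{cor:no}
No estimator of the extreme value index, and no estimator of the extremal
index, is consistent for all stationary $\beta$-mixing sequences for which that
index exists. In particular, there is none for all ergodic sequences.
\end{cor}

Knowing the marginal law changes the picture for the extremal index. Mixing
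rates become irrelevant, but ergodicity is still not enough.

\begin{theorem}\label{thm:known}
Let $F$ be a given continuous distribution function.
\begin{itemize}
\item[(a)] For any $b_n\to\infty$ with $b_n=o(n)$, the estimator
$\hat\theta_n^F$ is consistent for every sequence with marginal $F$ that has an
extremal index and satisfies Condition~\ref{cond:D}.
\item[(b)] Let $0<\theta_0<\theta_1\le1$, and suppose that a test satisfies
$\E\varphi_n(X)\to1$ for every sequence in $\mathcal K(F,\theta_1)$. Then some
sequence in $\mathcal K(F,\theta_0)$ satisfies
\[
\limsup_{n\to\infty}\E\varphi_n(X)\ge(\theta_0/\theta_1)^3 .
\]
In particular, the two classes are not discernible.
\end{itemize}
\end{theorem}

The next proposition gives two further settings in which no rate is needed. Its
proof is elementary, and we include it to delimit the negative results.

\begin{prop}\label{prop:pos}
\begin{itemize}
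\item[(a)] With $b_n=\lceil n^{1/4}\rceil$, the estimators $\hat\gamma_n$ and
$\hat\theta_n$ are consistent for every $\rho$-mixing sequence for which the
respective index exists.
\item[(b)] The estimator $\tilde\gamma_n$ is consistent for every stationary
sequence, ergodic or not, that has an extreme value index and an extremal index
$\theta>0$.
\end{itemize}
\end{prop}

The results are summarized in Table~\ref{tab:summary}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
\hline
Prior information on the stationary sequence & $\gamma$ & $\theta$\\
\hline
$\alpha$-mixing with a rate from a bounded family & yes & yes\\
$\rho$-mixing, rate unknown & yes & yes\\
$\beta$-mixing, rate unknown & no & no\\
existence of a positive extremal index & yes & no\\
$F$ known, Condition~\ref{cond:D} & -- & yes\\
$F$ known, causal Bernoulli shift & -- & no\\
\hline
\end{tabular}
\caption{Existence of a consistent estimator.}\label{tab:summary}
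\end{table}

\begin{rem}\label{rem:wrong}
The failure in Corollary~\ref{cor:no} is not small. Let $T_n$ be an estimator
of $\gamma$ that is consistent for all geometrically $\beta$-mixing sequences,
and let $\gamma_0>\gamma_1>0$ be arbitrary. Then there is a $\beta$-mixing
sequence in $\mathcal T(\gamma_0)$ for which $T_n$ converges in probability to
$\gamma_1$ along a subsequence. The same holds for the extremal index and any
$0<\theta_0<\theta_1\le1$. See the end of Section~\ref{subsec:rates}. The
sequences constructed there are positive, so the map $x\mapsto-1/x$ carries the
conclusions over to negative extreme value indices.
\end{rem}

\section{Example: sequences with rare long runs}\label{sec:ex}

\subsection{Run sequences}\label{subsec:runs}

It is convenient to construct sequences $(Y_t)$ whose \emph{small} values are
the extremes, and to pass to $X_t=1/Y_t$ afterwards. Let $H$ be an atomless
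measure on $(0,\infty)$ such that $H(y):=H((0,y])$ is finite for all $y$, and
write $\|H\|$ for its total mass. A random variable $Y$ with values in
$(0,\infty]$ has \emph{hazard} $H$ if
\[
\Prob(Y>y)=e^{-H(y)},\qquad 0<y<\infty .
\]
The hazard of a sequence is that of its marginal law. Hazards add up under
minima of independent variables. If $Y_t$ is finite with hazard $H$, then
$1/Y_t$ has distribution function $\exp\{-H(1/x)\}$. If $H(y)=cy$ for small
$y$, then $(1/Y_t)$ has extremal index $\theta$ if and only if
\begin{equation}\label{eq:eiY}
\Prob\Big(\min_{1\le t\le n}Y_t>y/n\Big)\longrightarrow e^{-\theta cy},
\qquad y>0 .
\end{equation}
We denote Lebesgue measure by $\lambda$ and the restriction of $H$ to a set $I$
by $H|_I$.

For $q\in(0,1]$, let $\Run(H,q)$ be the stationary Markov chain which, at each
step, keeps its value with probability $1-q$ and otherwise draws a fresh value
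with hazard $H$. For this chain $R$,
\begin{equation}\label{eq:run}
\Prob\Big(\min_{1\le t\le n}R_t>y\Big)
=e^{-H(y)}\big\{1-q(1-e^{-H(y)})\big\}^{n-1}.
\end{equation}
In particular, $\Run(\lambda,q)$ corresponds to the extremal index $q$, and
$q=1$ gives an i.i.d.\ sequence. A chain with small $q$ contributes all of $H$
to the marginal law but rarely shows a new value.

\subsection{An explicit failure}

Let $I_j=(2^{-j-1},2^{-j}]$ and $m_j=\exp(2^j)$ for $j\ge1$. Let $Y$ be the
minimum of an i.i.d.\ standard exponential sequence and of chains
$\Run(\lambda|_{I_j},1/m_j)$, all independent. Its hazard is $2y$ for
$y\le1/2$. By Lemma~\ref{lem:runs}, $X=1/Y$ has extremal index $1/2$, and
\[
\beta(\ell)\le2\sum_j2^{-j}e^{-\ell/m_j}=O(1/\log\ell).
\]

Take $b=\lceil n^\kappa\rceil$ with $0<\kappa<1/2$. By
Lemma~\ref{lem:runs}(a), with probability tending to one, all chains with
$m_j\ge n$ are infinite at times $1,\dots,n$. The remaining chains only take
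values above $1/(2\log n)$. With probability at least
$1-n\exp\{-b/(2\log n)\}$, all $k$ block minima of the exponential sequence lie
below that level. On these events, $\hat\theta_n$ has the same value as for the
exponential sequence alone. By Lemma~\ref{lem:est}, it therefore converges in
probability to $1$ instead of $1/2$.

A more slowly growing block length repairs this particular example, by
Theorem~\ref{thm:rates}(a). The proof of Theorem~\ref{thm:rates}(b) chooses the
run lengths in response to a given procedure, and shows that no repair works in
general.

\section{Conclusion}\label{sec:concl}

Neither the extreme value index nor the extremal index can be learned from
ergodicity alone. Among assumptions on the $\alpha$- or $\beta$-mixing rate,
the one that is needed is an envelope: some null sequence, however slow, has to
be known in advance. If the marginal law is known, Leadbetter's condition
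suffices for the extremal index, and it cannot be replaced by ergodicity.

Two questions remain. (1) What is the best constant in
Theorem~\ref{thm:known}(b)? We do not claim that $(\theta_0/\theta_1)^3$ is
optimal. (2) Our negative results are pointwise, but they use marginal laws
whose threshold for the Fr\'echet form is unknown. Which quantitative
restrictions on that threshold can take the place of an envelope for the mixing
rate?

\appendix

\section{Proofs of the main results}\label{app:proofs}

The positive results follow from Lemmas~\ref{lem:est} and~\ref{lem:edf}. The
negative results rely on Lemma~\ref{lem:runs}, and Theorem~\ref{thm:known}(b)
also on Lemmas~\ref{lem:restart} and~\ref{lem:disguise}. Minima of sequences
are taken coordinatewise, and all sequences entering a minimum are independent.

\subsection{Proof of Theorem~\ref{thm:rates}}\label{subsec:rates}

\emph{Part (a).} Let $r^*$ dominate $\Rc$ and put
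$v_n=n^{-1}\sum_{\ell=1}^nr^*(\ell)$, so that $1/n\le v_n\to0$. For a sequence
in $\mathcal A(\Rc)$,
\[
\sup_x\Var\hat F_n(x)\le\frac1n\Big\{1+2\sum_{\ell=1}^n\alpha(\ell)\Big\}=O(v_n).
\]
Let $b_n=\lceil v_n^{-1/4}\rceil$. Then $b_n\to\infty$ and $b_n=o(n)$, and
Lemma~\ref{lem:edf} gives $b_n\E\|\hat F_n-F\|_\infty=O(v_n^{1/12})$. The
assertion follows from Lemma~\ref{lem:est}.

\medskip
\emph{Part (b).} Discernibility is symmetric in the two classes, so we may
assume $\gamma_0>\gamma_1$ and $\theta_0<\theta_1$. Both assertions are proved
together, with the following choices of a base sequence $B$, its hazard $H$,
and an additional hazard $D$:
\begin{align*}
\text{for }\gamma:&\quad H(y)=y^{1/\gamma_1},& B&=\Run(H,1),&
D(y)&=y^{1/\gamma_0}-y^{1/\gamma_1};\\
\text{for }\theta:&\quad H(y)=y,& B&=\Run(H,\theta_1),&
D(y)&=(\theta_1/\theta_0-1)y.
\end{align*}
Let $\mathcal C_i$ denote $\mathcal T(\gamma_i)$ or $\mathcal E(\theta_i)$,
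respectively. Choose $a_1>0$ such that $D$ is strictly increasing on $(0,a_1]$
and $D(a_1)\le1$. Define $a_j\downarrow0$ by $D(a_{j+1})=D(a_j)/2$, and let
$D_j$ be the restriction of $D$ to $(a_{j+1},a_j]$. Then $\|D_j\|\le2^{-j}$.

For any numbers $m_i\ge i$, let $R_i=\Run(D_i,1/m_i)$ and
\[
Y^{j}=\min(B,R_1,\dots,R_{j-1}),\qquad Y=\min(B,R_1,R_2,\dots).
\]
Put $X^j=1/Y^j$ and $X=1/Y$. On $(0,a_j]$, the hazard of $Y^j$ is $H$, and for
$y\le a_j$ we have $Y^j_t\le y$ if and only if $B_t\le y$. Hence
$X^j\in\mathcal C_1$. By Lemma~\ref{lem:runs}(b), $X^j$ is geometrically
$\beta$-mixing, and so it belongs to $\mathcal B(\Rc)$.

On $(0,a_1]$, the hazard of $Y$ is $H+D$. In the first case this is
$y^{1/\gamma_0}$. In the second case it is $cy$ with $c=\theta_1/\theta_0$, and
\eqref{eq:run} and Lemma~\ref{lem:runs}(c) show that the probability in
\eqref{eq:eiY} tends to $e^{-\theta_1y}=e^{-\theta_0cy}$. In both cases
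$X\in\mathcal C_0$.

Now let $(\varphi_n)$ be a test with $\E\varphi_n\to1$ on
$\mathcal B(\Rc)\cap\mathcal C_1$. We choose the $m_i$ in such a way that
$X\in\mathcal B(\Rc)$ and $\limsup_n\E\varphi_n(X)=1$.

\smallskip
\emph{Step 1: a family of candidates.} Fix a set $J\subset\N$, the stages at
which the test is to be misled. Given $m_1,\dots,m_{j-1}$, the law of $X^j$ is
determined. Let $n_j=n_j(J)$ be the smallest $n\ge j$ such that
\begin{equation}\label{eq:nj}
\E\varphi_n(X^j)\ge1-2^{-j},
\end{equation}
and put
\[
m_j=\max\big(\{j\}\cup\{n_i:i\in J,\ i\le j\}\big).
\]
If $j\in J$, then $m_i\ge n_j$ for all $i\ge j$. By Lemma~\ref{lem:runs}(a),
the probability that $X$ and $X^j$ differ at one of the times $1,\dots,n_j$ is
at most $\sum_{i\ge j}2^{-i}(1+n_j/m_i)\le2^{2-j}$. Therefore
\begin{equation}\label{eq:fool}
\E\varphi_{n_j}(X)\ge1-5\cdot2^{-j},\qquad j\in J .
\end{equation}
It remains to find an infinite set $J$ for which $X\in\mathcal B(\Rc)$.

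\smallskip
\emph{Step 2: the choice of $J$.} By induction, $n_j(J)$ depends only on
$J\cap\{1,\dots,j-1\}$, and so it takes finitely many values as $J$ varies.
Hence there are integers $N_1<N_2<\cdots$ with $N_j\ge n_j(J)^2$ for all $J$.
Define a rate by $r^*(\ell)=1$ for $\ell<N_1$ and
\[
r^*(\ell)=\max(2^{-j/2},1/\ell),\qquad N_j\le\ell<N_{j+1}.
\]
If a rate $r$ satisfies $r(N_j)<2^{-j/2}$ for all large $j$, then
$r(\ell)\le r^*(\ell)$ for all large $\ell$, by monotonicity. Since $\Rc$ is
not bounded, there must be an $r\in\Rc$ for which
\[
J=\{j:r(N_j)\ge2^{-j/2}\}
\]
is infinite. We use this $r$ and this $J$.

\smallskip
\emph{Step 3: the mixing rate.} Let $q\in\{1,\theta_1\}$ be the second
parameter of $B$. Each $m_i$ equals either $i$ or $n_j$ for some $j\in J$ with
$j\le i$. Lemma~\ref{lem:runs}(b) thus gives, for the sequence $X$,
\begin{align}
\beta(\ell)&\le(1-q)^\ell+2\sum_{i\ge1}2^{-i}e^{-\ell/m_i}\label{eq:beta}\\
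&\le(1-q)^\ell+2\sum_{i\ge1}2^{-i}e^{-\ell/i}
+4\sum_{j\in J}2^{-j}e^{-\ell/n_j}.\nonumber
\end{align}
The first two terms in the last line are $O(1/\ell)$, because
$e^{-\ell/i}\le i/\ell$. Let $j\in J$. If $\ell\le N_j$, then
$2^{-j}\le2^{-j/2}r(N_j)\le2^{-j/2}r(\ell)$. If $\ell>N_j$, then
$n_j\le\sqrt\ell$ and $e^{-\ell/n_j}\le e^{-\sqrt\ell}\le1/\ell\le r(\ell)$. In
both cases, the $j$th summand of the last sum is at most $2^{-j/2}r(\ell)$. It
follows that $\beta(\ell)=O(r(\ell))$. Hence
$X\in\mathcal B(\Rc)\cap\mathcal C_0$, and by \eqref{eq:fool} the test does not
discern the two classes. \qed

\medskip
For Remark~\ref{rem:wrong}, take $J=\N$ and use in \eqref{eq:nj}, at stage $j$,
the indicator of $\{|T_n-\gamma_1|\le2^{-j}\}$ or of
$\{|T_n-\theta_1|\le2^{-j}\}$ in place of $\varphi_n$. Then \eqref{eq:fool}
gives the convergence along $(n_j)$, and $X$ is $\beta$-mixing by
\eqref{eq:beta} and dominated convergence.

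\subsection{Proof of Theorem~\ref{thm:known}}

Part (a) is Lemma~\ref{lem:est}(a). For part (b), we construct causal Bernoulli
shifts $Y$ with hazard $\lambda$ and put $X_t=F^\leftarrow(e^{-Y_t})$. Then $X$
has marginal $F$, and it has extremal index $\theta$ if and only if
\eqref{eq:eiY} holds with $c=1$. We write $\varphi_n(Y)$ for $\varphi_n(X)$.
Every component below is a causal Bernoulli shift by Lemma~\ref{lem:restart},
and so is every minimum of countably many independent components.

Let $w=(\theta_0/\theta_1)^3$ and let $W$ be the sequence from
Lemma~\ref{lem:disguise}. Let $C$ be the minimum of an i.i.d.\ sequence with
hazard $\lambda|_{(1,\infty)}$ and of the chains
\[
\Run\big((1-\theta_1)\lambda|_{(2^{-i},2^{1-i}]},\,1/i\big),\qquad i\ge1 .
\]
Its hazard is $(1-\theta_1)\lambda$ on $(0,1]$ and $\lambda$ on $(1,\infty)$.
By Lemma~\ref{lem:runs}(c), it has no influence on the limit in
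\eqref{eq:eiY}.

\smallskip
\emph{Step 1: the recursion.} Put $a_1=1$. Suppose that $a_1>\dots>a_j$ have
been chosen, together with sequences $V_i,R_i$ for $i<j$, such that
$\min(V_i,R_i)$ has hazard $\theta_1\lambda|_{I_i}$, where
$I_i=(a_{i+1},a_i]$. Let $E^j$ be i.i.d.\ with hazard
$\theta_1\lambda|_{(0,a_j]}$, and put
\[
Y^{<j}=\min(C,V_1,R_1,\dots,V_{j-1},R_{j-1}),\qquad Y^j=\min(Y^{<j},E^j).
\]
The sequence $Y^j$ has hazard $\lambda$. Below the level $a_j$, only $C$ and
$E^j$ contribute to it, so it corresponds to a member of
$\mathcal K(F,\theta_1)$. We may therefore choose $n_j\ge j$ with
\begin{equation}\label{eq:nj2}
\E\varphi_{n_j}(Y^j)\ge1-2^{-j}.
\end{equation}
Put $a_{j+1}=2^{-j}a_j/n_j$, $q_j=2^{-j}/n_j$ and $I_j=(a_{j+1},a_j]$. Define
$\psi_j(v)=a_{j+1}+v$ if $a_{j+1}+v\le a_j$, and $\psi_j(v)=\infty$ otherwise.
In the notation of Lemma~\ref{lem:restart}, let
\[
V_j=\{\psi_j(W)\}^{[q_j]},\qquad
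R_j=\Run\big((\theta_1-\theta_0)\lambda|_{I_j},\,q_j\big).
\]
By Lemmas~\ref{lem:disguise} and~\ref{lem:restart}(b),
\begin{equation}\label{eq:Vj}
\Prob\Big(\min_{1\le t\le n}V_{j,t}>y\Big)
=\exp\big\{-n\theta_0\lambda(I_j\cap(0,y])\big\},\qquad n\ge1,\ y>0 .
\end{equation}
The case $n=1$ shows that $\min(V_j,R_j)$ has hazard $\theta_1\lambda|_{I_j}$,
which completes the recursion.

\smallskip
\emph{Step 2: the limiting sequence.} Let $Y=\min(C,V_1,R_1,V_2,R_2,\dots)$. It
has hazard $\lambda$. By \eqref{eq:Vj} and independence, for $y/n\le1$ the
probability that all $V_{j,t}$ with $j\ge1$ and $1\le t\le n$ exceed $y/n$ is
exactly $e^{-\theta_0y}$. Since $q_j\to0$, Lemma~\ref{lem:runs}(c) applies to
the chains $R_j$. Hence $Y$ corresponds to a member of
$\mathcal K(F,\theta_0)$.

\smallskip
\emph{Step 3: the test is misled.} Consider the times $1,\dots,n_j$. The
minimum of all $V_i$ and $R_i$ with $i>j$ has a hazard of total mass at most
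$a_{j+1}$. It is therefore finite at one of these times with probability at
most $n_ja_{j+1}\le2^{-j}$. For $R_j$, the corresponding probability is at most
$2a_j$, by Lemma~\ref{lem:runs}(a). Hence
\begin{equation}\label{eq:step3}
\E\varphi_{n_j}(Y)\ge\E\varphi_{n_j}\{\min(Y^{<j},V_j)\}-2^{-j}-2a_j .
\end{equation}
Let $\tilde E^j$ be i.i.d.\ with hazard $\theta_1\lambda|_{I_j}$. This is the
image under $\psi_j$ of an i.i.d.\ exponential sequence with rate $\theta_1$.
By Lemmas~\ref{lem:disguise} and~\ref{lem:restart}(c), the law of $V_j$ at
times $1,\dots,n_j$ is, as a measure, at least $w(1-q_j)^{n_j}\ge w(1-2^{-j})$
times that of $\tilde E^j$. Moreover, $E^j$ has the law of the minimum of
$\tilde E^j$ and an i.i.d.\ sequence with hazard
$\theta_1\lambda|_{(0,a_{j+1}]}$. The latter is infinite at all times
$1,\dots,n_j$, except with probability at most $2^{-j}$. Using
$\varphi_{n_j}\ge0$ and \eqref{eq:nj2}, we obtain
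\begin{align*}
\E\varphi_{n_j}\{\min(Y^{<j},V_j)\}
&\ge w(1-2^{-j})\,\E\varphi_{n_j}\{\min(Y^{<j},\tilde E^j)\}\\
&\ge w(1-2^{-j})(1-2^{1-j}).
\end{align*}
Together with \eqref{eq:step3}, this gives
$\liminf_j\E\varphi_{n_j}(Y)\ge w$. \qed

\subsection{Proof of Proposition~\ref{prop:pos}}

\emph{Part (a).} We use the doubling argument of \citet{Ibr75}. Let $s_n$ be
the supremum over $x$ of the $L^2$-norm of
$\sum_{t=1}^n\{\ind(X_t\le x)-F(x)\}$. Choose $\ell$ with $\rho(\ell)\le1/8$.
Shifting the second half of a sum of $2n$ terms by $\ell$ changes the sum by at
most $2\ell$. Hence
\[
s_{2n}\le[2\{1+\rho(\ell)\}]^{1/2}s_n+2\ell\le\tfrac32s_n+2\ell .
\]
Thus $s_{2^j}=O((3/2)^j)$. Writing $n$ in base two and using
$\log_2(3/2)<3/5$, we get $s_n=O(n^{3/5})$. Lemma~\ref{lem:edf} yields
$\E\|\hat F_n-F\|_\infty=O(n^{-4/15})=o(1/b_n)$, and Lemma~\ref{lem:est}
applies.

\medskip
\emph{Part (b).} By \eqref{eq:evi}, the function $\Delta(s)=U(2s)-U(s)$ is
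regularly varying with index $\gamma$ \citep[Theorem~B.2.1]{HaaFer06}. In
particular, $\Delta(s)=s^{\gamma+o(1)}$. Almost surely, $M_n=U(t)$ and
$M_m=U(s)$ with $t=n/Z_n$ and $s=m/Z_m$. Put $L=\log n$. By \eqref{eq:ei}, both
$Z_n$ and $Z_m$ lie in $[L^{-1/4},L^{1/4}]$ with probability tending to one. On
this event, and for large $n$, we have $n/L^2\le s$ and $2s\le t\le nL$.
Therefore
\[
\Delta(s)\le M_n-M_m\le\sum_{i\ge0:\ 2^is\le t}\Delta(2^is).
\]
The sum has $O(\log L)$ terms, and each of them is $n^{\gamma+o(1)}$,
uniformly. Hence $\tilde\gamma_n\to\gamma$ in probability. \qed

\section{Auxiliary results}\label{app:aux}

\subsection{Auxiliary lemmas -- Estimators}

\begin{lem}\label{lem:est}
Let $b\to\infty$ and $b=o(n)$.
\begin{itemize}
\item[(a)] Under \eqref{eq:ei} and Condition~\ref{cond:D}, $\hat\theta_n^F$ is
consistent.
\item[(b)] Suppose that $b\|\hat F_n-F\|_\infty\to0$ in probability. Then
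$\hat\theta_n$ is consistent under the assumptions of (a), and $\hat\gamma_n$
is consistent under \eqref{eq:evi}.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix $\tau>0$ and let $A_i=\ind\{M_{ni}\le u_b(\tau)\}$, so that
$\E A_i\to e^{-\theta\tau}$. Fix $K\in\N$ and note that
$u_b(\tau)=u_{Kb}(K\tau)$. Let $\ell=o(b)$ be the separation provided by
Condition~\ref{cond:D} for the level $K\tau$ and the sample size $Kb$. Deleting
$\ell$ indices from a block changes its indicator with probability at most
$\ell\tau/b\to0$. Hence $\Cov(A_i,A_j)\to0$ for $1\le i<j\le K$, and
\[
\limsup_{n\to\infty}\E\Big|\frac1K\sum_{i=1}^KA_i-e^{-\theta\tau}\Big|\le K^{-1/2}.
\]
Split $1,\dots,k$ into groups of $K$ consecutive indices and a remainder of
fewer than $K$. By stationarity and the triangle inequality, the same bound
holds for $k^{-1}\sum_{i\le k}A_i$. Since $K$ is arbitrary, this average tends
to $e^{-\theta\tau}$ in $L^1$. Almost surely,
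$A_i=\ind[b\{1-F(M_{ni})\}\ge\tau]$. The identity
$e^{-z}=1-\int_0^\infty e^{-\tau}\ind(z\ge\tau)\diff\tau$ and dominated
convergence now give $S_n\to\theta/(1+\theta)$ in $L^1$.

(b) The first claim follows from $|\hat S_n-S_n|\le b\|\hat F_n-F\|_\infty$.
For the second, let $0<\delta<1$ and $z\in\{1,2,4\}$. On the event
$b\|\hat F_n-F\|_\infty\le\delta$,
\[
U\{b/(z+\delta)\}\le Q_z\le U\{b/(z-\delta)\}.
\]
By \eqref{eq:evi} and continuity of $h_\gamma$, it follows that
$\{Q_z-U(b)\}/a(b)\to h_\gamma(1/z)$ in probability. Finally,
$h_\gamma(1)-h_\gamma(1/2)=2^\gamma\{h_\gamma(1/2)-h_\gamma(1/4)\}>0$.
\end{proof}

\begin{lem}\label{lem:edf}
If $\sup_x\Var\hat F_n(x)\le v$ with $0<v\le1$, then
$\E\|\hat F_n-F\|_\infty\le3v^{1/3}$.
\end{lem}

\begin{proof}
Let $K=\lceil v^{-1/3}\rceil$ and $x_i=F^\leftarrow(i/K)$ for $0<i<K$. By
monotonicity,
$\|\hat F_n-F\|_\infty\le1/K+\max_i|\hat F_n(x_i)-F(x_i)|$. The maximum has
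expectation at most $(Kv)^{1/2}\le\sqrt2\,v^{1/3}$.
\end{proof}

\subsection{Auxiliary lemmas -- Runs and restarts}

\begin{lem}\label{lem:runs}
Let $R_j=\Run(H_j,q_j)$, $j\ge1$, be independent.
\begin{itemize}
\item[(a)] For all $n$ and $y$,
$\Prob(\min_{1\le t\le n}R_{j,t}\le y)\le H_j(y)(1+nq_j)$. In particular, $R_j$
is finite at one of the times $1,\dots,n$ with probability at most
$\|H_j\|(1+nq_j)$.
\item[(b)] Every sequence whose value at time $t$ is a fixed measurable
function of $(R_{j,t})_{j\ge1}$ satisfies
$\beta(\ell)\le\sum_j(1-q_j)^\ell\min(1,2\|H_j\|)$.
\item[(c)] Suppose that $H_j=c\lambda|_{(a_{j+1},a_j]}$, where $c\ge0$ and
$a_j\downarrow0$, and that $q_j\to0$. Then, for every $y>0$,
\[
\Prob\big(R_{j,t}\le y/n\text{ for some }j\ge1,\ 1\le t\le n\big)\longrightarrow0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Apply the union bound to the value at time $1$ and to the fresh values
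drawn at times $2,\dots,n$.

(b) We use two standard facts. For a stationary Markov chain with kernel $P$
and marginal $\pi$, the coefficient $\beta(\ell)$ is the $\pi$-average of the
total variation distance between $P^\ell(x,\cdot)$ and $\pi$ \citep{Dav73}. For
countably many independent sequences, the coefficient of the joint sequence is
at most the sum of the individual coefficients \citep[Section~5]{Bra05}. For
$\Run(H,q)$ we have
$P^\ell(x,\cdot)=(1-q)^\ell\delta_x+\{1-(1-q)^\ell\}\pi$, so the distance is
$(1-q)^\ell(1-\pi\{x\})$. Its average is at most
$(1-q)^\ell(1-\pi\{\infty\}^2)$, and $\pi\{\infty\}=e^{-\|H\|}$.

(c) Only indices $j$ with $a_{j+1}<y/n$ contribute. By (a), the probability is
at most $(cy/n)(1+n\sup\{q_j:a_{j+1}<y/n\})$, which tends to zero.
\end{proof}

Let $W=(W_t)_{t\ge0}$ be stationary with values in $(0,\infty]$, and let
$q\in(0,1]$. Take independent copies $W^{(s)}$, $s\in\Z$, of $W$. Independently
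of these, call each $s\in\Z$ a \emph{restart} with probability $q$,
independently over $s$. With $\sigma(t)$ the last restart not later than $t$,
define
\[
W^{[q]}_t=W^{(\sigma(t))}_{t-\sigma(t)},\qquad t\in\Z .
\]

\begin{lem}\label{lem:restart}
\begin{itemize}
\item[(a)] The sequence $W^{[q]}$ is a causal Bernoulli shift. In particular,
$\Run(H,q)$ can be realized as one.
\item[(b)] If $\Prob(\min_{1\le t\le n}W_t>y)=e^{-nH(y)}$ for all $n$ and $y$,
then the same is true of $W^{[q]}$.
\item[(c)] The law of $(W^{[q]}_1,\dots,W^{[q]}_n)$ is at least $(1-q)^{n-1}$
times that of $(W_1,\dots,W_n)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), let $\varepsilon_s$ consist of $W^{(s)}$ and the indicator that $s$ is
a restart. The chain $\Run(H,q)$ arises when $W$ is constant in time with
hazard $H$. Given the restarts, $(W^{[q]}_1,\dots,W^{[q]}_n)$ is a
concatenation of independent stretches of $W$ whose lengths add up to $n$. By
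stationarity of $W$, the law of a stretch depends only on its length. This
proves (b). For (c), keep only the event that there is no restart among
$2,\dots,n$.
\end{proof}

\subsection{Auxiliary lemmas -- Sequences with prescribed minima}

The first lemma uses the uniform interval splitting of \citet{Kak76}; the
uniform law of its spacings is familiar from \citet{Pyk80}. For a single
sequence of shrinking sets, the possible limit laws of hitting times were
described by \citet{KupLac05}. Here we need an exact law for all levels at
once.

\begin{lem}\label{lem:kak}
There is a stationary sequence $(V_t)_{t\ge0}$ with values in $(0,1]$ such that
\[
\Prob\Big(\min_{1\le t\le n}V_t>y\Big)=(1-ny)_+^2,\qquad n\ge1,\ y>0 .
\]
\end{lem}

\begin{proof}
Fix $K>0$. Cut $[0,K]$ at a uniform point, cut both pieces at independent
uniform points, and continue indefinitely. Mark each cut with the reciprocal of
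the length of the interval that it divides, and mark $0$ and $K$ with zero.
Extend the marked points to $\R$ with period $K$. Let $T$ be uniform on $[0,K]$
and independent of the cuts, and let $V^K_t$ be the infimum of the marks in
$(T+t,T+t+1]$. The sequence $V^K$ is stationary, because a shift by one
preserves the law of $T$ modulo $K$.

Let $K=L_0>L_1>\cdots$ be the lengths of the successive intervals that contain
$T$. Given the first $i$ of these intervals, $T$ is uniform on the last one.
Consequently, the ratios $L_{i+1}/L_i$ are i.i.d.\ with density $2v$ on
$(0,1)$, and their negative logarithms are exponential with rate $2$. Fix
$y>1/K$. The expected number of intervals of length at least $1/y$, over all
generations, is
\[
\sum_{i\ge0}\E\big[(K/L_i)\ind(L_i\ge1/y)\big]
\le Ky\sum_{i\ge0}\Prob(L_i\ge1/y)<\infty .
\]
Thus finitely many points per period have a mark of at most $y$. The gap
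between these points that contains $T$ is the first of the above intervals that
is shorter than $1/y$. By lack of memory of the exponential law, its length is
$\Lambda/y$, where $\Lambda$ has density $2v$ on $(0,1)$, and $T$ is uniform on
it. The event $\min_{0\le t<n}V^K_t>y$ says that the right end of this gap is
farther than $n$ from $T$. Its probability is
\[
\int_0^1\Big(1-\frac{ny}{v}\Big)_+2v\diff v=(1-ny)_+^2 .
\]

The space $[0,\infty]^{\{0,1,\dots\}}$ is compact. Let $V$ be a weak limit of
$V^K$ along a sequence $K\to\infty$. It is stationary. The minimum of $n$
coordinates is a continuous function and $y\mapsto(1-ny)_+^2$ is continuous, so
the asserted formula holds for all $y>0$. The case $n=1$ shows that
$0<V_t\le1$ almost surely.
\end{proof}

\begin{lem}\label{lem:disguise}
Let $0<\theta_0<\theta_1$ and $w=(\theta_0/\theta_1)^3$. There is a stationary
sequence $(W_t)_{t\ge0}$ with values in $(0,\infty)$ such that
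\[
\Prob\Big(\min_{1\le t\le n}W_t>y\Big)=e^{-\theta_0ny},\qquad n\ge1,\ y>0,
\]
and whose law is at least $w$ times the law of an i.i.d.\ exponential sequence
with rate $\theta_1$.
\end{lem}

\begin{proof}
Let $g_\theta(s)=\theta^3s^2e^{-\theta s}/2$, $s>0$, be the Gamma density with
shape $3$ and rate $\theta$. For $z\ge0$,
\begin{equation}\label{eq:gamma}
\int_0^\infty(1-z/s)_+^2\,g_\theta(s)\diff s
=\frac{\theta^3}{2}\int_z^\infty(s-z)^2e^{-\theta s}\diff s=e^{-\theta z};
\end{equation}
this is an instance of the mixture representation of \citet{Wil56}. Since
$wg_{\theta_1}(s)=\theta_0^3s^2e^{-\theta_1s}/2\le g_{\theta_0}(s)$, the
function $(g_{\theta_0}-wg_{\theta_1})/(1-w)$ is a probability density. Let $G$
have this density and be independent of the sequence $V$ from
Lemma~\ref{lem:kak}. With probability $w$, let $W$ be an i.i.d.\ exponential
sequence with rate $\theta_1$. With probability $1-w$, let $W_t=GV_t$ for all
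$t$. By Lemma~\ref{lem:kak} and \eqref{eq:gamma} with $z=ny$,
\[
\Prob\Big(\min_{1\le t\le n}W_t>y\Big)
=we^{-\theta_1ny}+\big(e^{-\theta_0ny}-we^{-\theta_1ny}\big)=e^{-\theta_0ny}.
\qedhere
\]
\end{proof}

\end{document}
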